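\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rate functions for RW in a product environment]{The quenched and
averaged process-level rate functions for random walk in a product
environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

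\begin{abstract}
We consider uniformly elliptic random walk in an i.i.d.\ environment,
either static on $\ZZ^d$ with $d\geq2$ or space--time with $d\geq1$, from
the point of view of the particle. We prove the averaged large deviation
principle for the empirical process. Its rate function is $H+J$, where
$H$ is a relative entropy of the path and $J$ measures how rare the
environment along the path is. We then identify the quenched rate
function: it equals $H$ where $J=0$ and is infinite elsewhere. Thus the
two rate functions agree wherever the quenched one is finite. For every
velocity, the walk conditioned on that velocity is asymptotically a
mixture of stationary Doob $h$-transforms. In the space--time case, such a
limit can be absolutely continuous relative to the law of the environment
only in weak disorder.
\end{abstract}

\maketitle

\section{Introduction}

A random walk in a random environment (RWRE) can behave atypically for two
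reasons. The particle may make unlikely choices, or the medium may be an
unlikely one. Both are available under the averaged measure, and only the
first under the quenched measure. On $\ZZ$, Comets, Gantert and Zeitouni
\cite{CGZ} turned this into an exact relation between the two large
deviation rate functions. In higher dimensions the particle sees a
vanishing fraction of the medium and can choose which part to see, so the
two causes are harder to separate. In this article we separate them.

We treat two models together. Let $U:=\{\pm e_1,\ldots,\pm e_d\}$. The
particle moves on $\ZZ^D$ with steps in a set $\cR$, where
\begin{itemize}
\item in the \emph{static} case, $d\geq2$, $D=d$ and $\cR=U$;
\item in the \emph{space--time} case of \cite{Y09}, $d\geq1$, $D=d+1$ and
$\cR=\{1\}\times U$.
\end{itemize}
The environment $\omega=(\omega_x)_{x\in\ZZ^D}$ is an i.i.d.\ family of
probability vectors on $\cR$, with $\omega_x(z)\geq c>0$ for all
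$z\in\cR$. We write $W$ for the support of the law of $\omega_0$, and
$\PP$ for the law of $\omega$ on the compact space $\Omega:=W^{\ZZ^D}$.
Under the quenched measure $P_o^\omega$, the walk $(X_n)$ starts at the
origin and jumps from $x$ to $x+z$ with probability $\omega_x(z)$. The
averaged measure is $P_o:=\PP\times P_o^\omega$. The shifts on $\Omega$
are $(T_y\omega)_x=\omega_{x+y}$.

We use $|\cdot|$ for the maximum norm. The $\sigma$-algebra generated by
the environment in $\Lambda_n:=[-n,n]^D$ is $\cF_n$. In the space--time
case, $\cB_t^+$ and $\cB_t^-$ are generated by the environment at times
$\geq t$ and $\leq t$, and a velocity $(1,\xi)$ is identified with $\xi$.
The set of possible velocities is $\mathcal V:=\mathrm{conv}(\cR)$, and
$\mathrm{int}(\mathcal V)$ is its relative interior.

Write $z_i:=X_i-X_{i-1}$ and let
$S(\omega,(z_i)_{i\geq1}):=(T_{z_1}\omega,(z_{i+1})_{i\geq1})$. What the
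particle sees is recorded by the empirical process
\[
L_N:=\frac1N\sum_{k=0}^{N-1}\delta_{S^k(\omega,(z_i)_{i\geq1})}.
\]
It takes values in the space $\cM$ of probability measures on
$\Omega\times\cR^{\mathbb N}$, which is compact in the weak topology. Let
$\cM_S$ be the set of $S$-invariant $\mu\in\cM$. We extend such a $\mu$ to
two-sided sequences of steps, so that $X_k$ is defined for all $k\in\ZZ$
with $X_0=0$. We write $\mu_\Omega$ for its marginal on $\Omega$,
$v(\mu):=\int z_1\,d\mu$ for its velocity, and $\mu=\int\nu\,m_\mu(d\nu)$
for its ergodic decomposition.

The quenched and averaged large deviation principles (LDP) for $X_N/N$ are
due in the static case to Zerner \cite{Zerner} and Varadhan
\cite{Varadhan}. We denote the rate functions by $I_q$ and $I_a$. They
agree near the typical velocity under suitable conditions in high
dimensions \cite{Y09,Y11}, and they can differ arbitrarily close to it in
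low dimensions \cite{YZ}. At the process level we will use the following
result of Rassoul-Agha and Sepp\"al\"ainen \cite{RS11} and Rassoul-Agha,
Sepp\"al\"ainen and Yilmaz \cite{RSY13}; see also \cite[Theorem
2.1]{RSY17}.
\begin{itemize}
\item[(Q)] For $\PP$-a.e.\ $\omega$, the laws $P_o^\omega(L_N\in\cdot)$
satisfy the LDP on $\cM$ with a deterministic, convex and lower
semicontinuous rate function $\cI_q$.
\end{itemize}
In those works $\cI_q$ is obtained by restricting an entropy to the
measures with $\mu_\Omega\ll\PP$ and then taking the lower semicontinuous
regularization. As stressed in \cite{RSY17}, this makes it hard to say
what $\cI_q$ is at a given $\mu$. That paper leaves open how $\cI_q$ is
related to the averaged rate function, and what the conditioned walk looks
like when $I_a<I_q$.

Our answers are stated in terms of two costs. The first is the usual one.

\begin{definition}\label{defH}
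Let $\cG:=\sigma(\omega,(z_i)_{i\leq0})$. For $\mu\in\cM_S$, the
\emph{cost of the path} is
\[
H(\mu):=\int\log\frac{\mu(z_1\,|\,\cG)}{\omega_0(z_1)}\,d\mu
\in[0,\log(1/c)].
\]
\end{definition}

\begin{definition}\label{defJ}
For a probability measure $Q$ on $\Omega$, let $h(Q)\in[0,\infty]$ be the
supremum of the $r\geq0$ for which there are events $A_n\in\cF_n$ with
\[
Q(A_n)\to1\qquad\text{and}\qquad\PP(A_n)\leq e^{-2nr}
\quad\text{for all large }n.
\]
For ergodic $\nu\in\cM_S$, set $j(\nu):=|v(\nu)|\,h(\nu_\Omega)$, with
$0\cdot\infty=0$. For $\mu\in\cM_S$, the \emph{cost of the environment} is
\begin{equation}\label{J}
J(\mu):=\inf\Bigl\{\int a(\nu)j(\nu)\,m_\mu(d\nu):\
0\leq a\leq1,\ \int a(\nu)v(\nu)\,m_\mu(d\nu)=v(\mu)\Bigr\}.
\end{equation}
Outside $\cM_S$ we set $H=J=\infty$.
\end{definition}

The exponent $h$ measures rarity per unit \emph{length}, so $j$ measures
it per unit time. If $\mu$ is ergodic, then $J(\mu)=j(\mu)$. In the
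space--time case the constraint in (\ref{J}) forces $a=1$, so
$J(\mu)=\int j\,dm_\mu$. In the static case any part of $\mu$ with zero
mean velocity is exempt from payment, because it can be produced by
running many times around one fixed loop.

In Sections \ref{upper} and \ref{lower} we prove the following theorem.

\begin{thm}\label{averaged}
For every $s>0$, the function $sH+J$ is lower semicontinuous. For every
open $O\subset\cM$ and closed $F\subset\cM$,
\begin{align*}
\liminf_{N\to\infty}\frac1N\log\EE\bigl[P_o^\omega(L_N\in O)^s\bigr]
&\geq-\inf_O\,(sH+J),\\
\limsup_{N\to\infty}\frac1N\log\EE\bigl[P_o^\omega(L_N\in F)^s\bigr]
&\leq-\inf_F\,(sH+J).
\end{align*}
In particular, the laws $P_o(L_N\in\cdot)$ satisfy the LDP with rate
function $\cI_a:=H+J$.
\end{thm}

In Section \ref{Qsection} we turn to the quenched measure and prove our
main result.

\begin{thm}\label{quenched}
For every $\mu\in\cM$,
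\[
\cI_q(\mu)=\begin{cases}H(\mu)&\text{if }J(\mu)=0,\\
\infty&\text{if }J(\mu)>0.\end{cases}
\]
Hence $\cI_q=\cI_a$ wherever $\cI_q$ is finite. If $J(\mu)>0$, then $\mu$
has a neighborhood $O$ such that, $\PP$-a.s.\ for all large $N$, no path
from the origin has $L_N\in O$.
\end{thm}

By the contraction principle, for every $\xi\in\mathcal V$,
\begin{equation}\label{level1}
\begin{split}
I_a(\xi)&=\min\{H(\mu)+J(\mu):v(\mu)=\xi\},\\
I_q(\xi)&=\min\{H(\mu):v(\mu)=\xi,\ J(\mu)=0\}.
\end{split}
\end{equation}
We write $M_a(\xi)$ and $M_q(\xi)$ for the two sets of minimizers. Thus
$I_a(\xi)=I_q(\xi)$ exactly when $J$ vanishes somewhere on $M_a(\xi)$.

\begin{remark}
For a shift-ergodic $Q$ on $\ZZ$, $h(Q)$ is the specific relative entropy,
so $j$ is the analogue of the entropy term of \cite{CGZ}. In the
space--time case, the case $s=1$ of Theorem \ref{averaged} is in
\cite{RSY17}, with a specific relative entropy in place of $J$. To our
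knowledge, the static case of Theorem \ref{averaged} and both cases of
Theorem \ref{quenched} are new. Quenched rate functions that are
restrictions of averaged ones appear in the conditional LDPs of Comets
\cite{Comets} and Birkner \cite{Birkner}. By Varadhan's lemma, Theorem
\ref{quenched} also gives the quenched free energy of any continuous
potential $V$ as $\max\{\int V\,d\mu-H(\mu):J(\mu)=0\}$. This covers
directed polymers with bounded i.i.d.\ weights.
\end{remark}

The condition $J=0$ asks only that the environment along the path not be
exponentially rare. In the space--time case we show that it is then at
most polynomially rare.

\begin{thm}\label{gap}
In the space--time case, the following are equivalent for $\mu\in\cM_S$.
\begin{itemize}
\item[(i)] $J(\mu)=0$.
\item[(ii)] $\mu_\Omega(A)\leq8e\,(2n+1)^D\,\PP(A)^{1/D}$ for all
$n\geq0$ and $A\in\cF_n$.
\item[(iii)] $\mu_\Omega(A_n)\to0$ whenever $A_n\in\cF_n$ and $\PP(A_n)$
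decays exponentially in $n$.
\end{itemize}
\end{thm}

In Section \ref{Doobsection} we describe the conditioned walk. Theorem 4
of \cite{Y09} says that, in the space--time case with $d\geq3$ and $\xi$
near the typical velocity, the conditioning produces a stationary Doob
$h$-transform. We obtain such a description for every velocity.

\begin{definition}
A measure $\mu\in\cM_S$ is a \emph{Doob process} if there is a measurable
$u\geq0$ such that, $\mu$-a.s., for every $n$ and every path $\gamma$ of
length $n$ from the origin,
\[
\mu\bigl((X_0,\ldots,X_n)=\gamma\,|\,\cG\bigr)
=P_o^\omega\bigl((X_0,\ldots,X_n)=\gamma\bigr)\,u(\omega,n,\gamma_n).
\]
\end{definition}

In this case $u(\omega,\cdot,\cdot)$ is space--time harmonic, and
$(T_{X_n}\omega)$ is a stationary Markov chain which moves from $\omega$
to $T_z\omega$ with probability $\omega_0(z)u(\omega,1,z)$.

\begin{thm}\label{doob}
Let $\xi\in\mathcal V$.
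\begin{itemize}
\item[(a)] For every open $O\supset M_q(\xi)$ and all small $\delta>0$,
$\PP$-a.s.
\[
\limsup_{N\to\infty}\frac1N\log
P_o^\omega\bigl(L_N\notin O\bigm||X_N/N-\xi|\leq\delta\bigr)<0.
\]
The same holds for $P_o$ and $M_a(\xi)$.
\item[(b)] If $\mu\in M_a(\xi)\cup M_q(\xi)$, then $m_\mu$-a.e.\ $\nu$ is
a Doob process. In the space--time case, every $\mu\in M_q(\xi)$ is itself
a Doob process, and its kernel is $\cB_0^+$-measurable.
\item[(c)] Suppose that $\xi\in\mathrm{int}(\mathcal V)$, with $\xi\neq0$
in the static case. An ergodic $\nu$ with velocity $\xi$ belongs to
$M_q(\xi)$ if and only if it is a Doob process and $h(\nu_\Omega)=0$.
\end{itemize}
\end{thm}

Finally, we show that the absolute continuity found in \cite{Y09} is
special to weak disorder. In the space--time case, let
$\phi(\theta):=E_o[e^{\langle\theta,X_1\rangle}]$, where
$\theta\in\RR^d$ is paired with the spatial coordinates. For
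$\xi=\nabla\log\phi(\theta)$, the measure $\mu_\xi^\infty$ of \cite{Y09}
is the element of $\cM_S$ such that
\begin{equation}\label{muxi}
\int f\,d\mu_\xi^\infty
=E_o\bigl[e^{\langle\theta,X_n\rangle-n\log\phi(\theta)}f\bigr]
\end{equation}
whenever $f$ depends only on $z_1,\ldots,z_n$ and on the environment at
times $0,\ldots,n-1$.

\begin{thm}\label{singular}
In the space--time case, let $\xi\in\mathrm{int}(\mathcal V)$ and suppose
that some $\mu\in M_q(\xi)$ has $\mu_\Omega\ll\PP$. Then
$\mu=\mu_\xi^\infty$, the martingale
$E_o^\omega[e^{\langle\theta,X_n\rangle}]/\phi(\theta)^n$ has a positive
limit, and $I_q(\xi)=I_a(\xi)$.
\end{thm}

So the regularization in \cite{RSY13} is what supplies all the minimizers
at such a $\xi$ when $I_a(\xi)<I_q(\xi)$. We do not prove that $M_q(\xi)$
is a single point.

\section{The cost of the path and the cost of the environment}\label{upper}

The ergodic component of a point is the limit of its backward empirical
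averages, and so it is $\cG$-measurable. Hence $\mu$ and its components
have the same conditional laws given $\cG$, and
\begin{equation}\label{affine}
H(\mu)=\int H(\nu)\,m_\mu(d\nu).
\end{equation}
Also, $h$ is a Borel function of $Q$. Indeed, let $g_n$ be the density of
$Q$ relative to $\PP$ on $\cF_n$, equal to $\infty$ on the singular part.
Then $h(Q)$ is the supremum of $0$ and the $r$ with
$Q(g_n\geq e^{2nr})\to1$.

The cost of the path has to be paid in every environment.

\begin{proposition}\label{pathcost}
If $\mu\in\cM_S$ and $r<H(\mu)$, then $\mu$ has a neighborhood $O$ such
that $\sup_\omega P_o^\omega(L_N\in O)\leq e^{-rN}$ for all $N$.
\end{proposition}

\begin{proof}
By martingale convergence and the density of continuous functions, there
are $\ell$ and a positive continuous probability kernel
$g(\,\cdot\,|\,\omega,z_{-\ell+1},\ldots,z_0)$ on $\cR$ such that
$G:=\log[g(z_1|\,\cdot\,)/\omega_0(z_1)]$ has $\int G\,d\mu>r$. By the
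Markov property,
$E_o^\omega[\exp\sum_{k=0}^{N-1}G\circ S^{\ell+k}]=1$. Take
$O:=\{\mu':\int G\circ S^\ell\,d\mu'>r\}$ and apply Chebyshev's
inequality.
\end{proof}

To bound the cost of the environment we use the dual form of (\ref{J}).

\begin{lemma}\label{dual}
The infimum in (\ref{J}) is attained, and
\[
J(\mu)=\sup_{\rho\in\RR^D}\int
\min\{j(\nu),\langle\rho,v(\nu)\rangle\}\,m_\mu(d\nu).
\]
\end{lemma}

\begin{proof}
Let $\Psi(y)$ be the infimum in (\ref{J}) with $y$ in place of $v(\mu)$.
The set $\{0\leq a\leq1\}$ is weak$^*$ compact in $L^\infty(m_\mu)$, and
$a\mapsto\int aj\,dm_\mu=\sup_k\int a(j\wedge k)\,dm_\mu$ is lower
semicontinuous on it. So the infimum is attained, and $\Psi$ is convex and
lower semicontinuous with $\Psi(0)=0$. Its conjugate is
$\Psi^*(\rho)=\int(\langle\rho,v\rangle-j)^+\,dm_\mu$. The lemma follows
from $\Psi=\Psi^{**}$.
\end{proof}

\subsection{The main estimate}

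\begin{proposition}\label{main}
If $\mu\in\cM_S$ and $r<J(\mu)$, then $\mu$ has an open neighborhood $O$
such that the event
\[
E_N:=\{\omega:\text{some path from the origin has }L_N\in O\}
\]
satisfies $E_N\in\cF_{2N}$ and $\PP(E_N)\leq e^{-rN}$ for all large $N$.
\end{proposition}

We will find many disjoint boxes along the path, each containing a rare
event. The difficulty is that a static walk can reuse its environment. We
therefore charge the path only while it sets records in a direction
$\rho$, and Lemma \ref{dual} shows that nothing is lost by doing so.

\begin{proof}
Put $\chi(\nu):=\min\{j(\nu),\langle\rho,v(\nu)\rangle\}$, with $\rho$
chosen so that $r_1:=\int\chi\,dm_\mu>r$. Let $b:=\sum_i|\rho_i|$ and let
$\eps>0$ be small. In this proof $C$ depends only on $b$ and $D$.

\smallskip\noindent\emph{Step 1: finitely many rare events.}
An \emph{$n$-type} is a triple $(\kappa,\tau,A)$ with
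\[
\PP(A)\leq e^{-\kappa\tau},
\]
where $\kappa\in(0,b]$ is rational, $\tau\geq2n$ is an integer, and
$A\in\cF_n$ is a finite union of sets from a fixed countable base of
$W^{\Lambda_n}$. An ergodic $\nu$ \emph{fits} this type if
$\kappa\geq\chi(\nu)-\eps$ and
\begin{equation}\label{fit}
\nu\bigl(\omega\in A\text{ and }|X_k|>2n\text{ for all }k\geq\tau\bigr)
>1-\eps.
\end{equation}

If $\chi(\nu)>2\eps$, then $\nu$ fits some $n$-type for every large $n$.
To see this, take a rational $\kappa\in[\chi(\nu)-\eps,\chi(\nu))$ and
$\eta>0$ with $(1+\eta)\kappa<j(\nu)$. Let
$\tau:=\lceil2n(1+\eta)/|v(\nu)|\rceil$. By the ergodic theorem, the
condition on the path in (\ref{fit}) has probability tending to one. Since
$\lim_n\kappa\tau/(2n)<h(\nu_\Omega)$, Definition \ref{defJ} provides
events with $\nu$-probability tending to one and $\PP$-probability at most
$\frac12e^{-\kappa\tau}$. We enlarge them to open sets by outer
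regularity, and then pass to finite unions of basic sets.

There are countably many $n$-types. So we can fix an arbitrarily large $n$
and a finite set $\mathcal T$ of $n$-types such that, outside a set of
$m_\mu$-measure at most $\eps$, every $\nu$ with $\chi(\nu)>2\eps$ fits a
type in $\mathcal T$.

\smallskip\noindent\emph{Step 2: the neighborhood.}
Let $M$ be large, depending on $\eps$, $n$ and $\mathcal T$. Given a type
$(\kappa,\tau,A)$, call $k\in\{0,\ldots,M-1\}$ \emph{marked} if
$T_{X_k}\omega\in A$ and $|X_l-X_k|>2n$ for $k+\tau\leq l\leq M$. Call
$(\omega,(z_i))$ \emph{good} for the type if at least $(1-2\eps)M$ times
are marked and
\begin{equation}\label{straight}
\langle\rho,X_M\rangle\geq\eps M,\qquad
\max_{0\leq k\leq M}\Bigl|\langle\rho,X_k\rangle
-\frac kM\langle\rho,X_M\rangle\Bigr|\leq\frac{\eps^2M}2.
\end{equation}
Let $\kappa^*$ be the largest $\kappa$ among the types in $\mathcal T$ for
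which the point is good, with $\kappa^*=0$ if there is none. The function
\[
\psi:=\min\{\kappa^*,\langle\rho,X_M\rangle/M\}
\]
is bounded by $b$ and lower semicontinuous. It depends only on $M$ steps
and on the environment in $\Lambda_{M+n}$.

If $\chi(\nu)>2\eps$ and $\nu$ fits a type, then by the ergodic theorem
the point is good for that type with $\nu$-probability tending to one as
$M\to\infty$. If $\chi(\nu)\leq2\eps$, then
$\min\{0,\langle\rho,v(\nu)\rangle\}\geq\chi(\nu)-2\eps$. In both cases
$\liminf_M\int\psi\,d\nu\geq\chi(\nu)-2\eps$. Hence, for large $M$,
\[
O:=\Bigl\{\mu':\int\psi\,d\mu'>r_1-C\eps\Bigr\}
\]
is an open neighborhood of $\mu$. Clearly $E_N\in\cF_{2N}$ for large $N$.

\smallskip\noindent\emph{Step 3: disjoint boxes.}
Take a path with $L_N\in O$. There is a residue $k_0\in[0,M)$ such that
the times $k_i:=k_0+iM<N$ satisfy
$\sum_iM\psi\circ S^{k_i}\geq N(r_1-C\eps)$. Write
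$\kappa_i:=\kappa^*\circ S^{k_i}$, $Y_i:=\langle\rho,X_{k_0+iM}\rangle$
and $\Delta_i:=Y_{i+1}-Y_i$. Let
\[
a_i:=\frac{(Y_{i+1}-\max_{l\leq i}Y_l)^+}{\Delta_i}\in[0,1]
\]
if $\Delta_i>0$, and $a_i:=0$ otherwise. Then
$\sum_ia_i\Delta_i=\max_lY_l-Y_0\geq\sum_i\Delta_i$. Since
$M\psi\circ S^{k_i}\leq a_iM\kappa_i+(1-a_i)\Delta_i$, we obtain
\begin{equation}\label{records}
\sum_ia_iM\kappa_i\geq N(r_1-C\eps).
\end{equation}

Consider a block $i$ with $\kappa_i>0$ and $a_i>5\eps$, and a type
$(\kappa_i,\tau,A)$ for which it is good. At least $(a_i-5\eps)M$ of its
marked times $k$ lie in $[(1-a_i+\eps)M,(1-\eps)M]$. We keep those in the
most populated residue class modulo $\tau$. By the definition of a marked
time, the corresponding boxes $X_{k_i+k}+\Lambda_n$ are disjoint. By
(\ref{straight}), $\langle\rho,X_{k_i+k}\rangle$ lies in the interval
$(Y_{i+1}-a_i\Delta_i,Y_{i+1})$, at distance at least $\eps^2M/2>bn$ from
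its ends. These intervals are disjoint for different $i$, so boxes from
different blocks are disjoint too.

We have produced a list of sites $x_1,\ldots,x_p$, in the order of their
visits, with types $(\kappa^l,\tau^l,A^l)$. The boxes $x_l+\Lambda_n$ are
disjoint and $T_{x_l}\omega\in A^l$ for every $l$. By (\ref{records}),
$\sum_l\kappa^l\tau^l\geq N(r_1-C\eps)$. By independence, a given list
with these properties occurs with probability at most $e^{-N(r_1-C\eps)}$.

\smallskip\noindent\emph{Step 4: counting the lists.}
For large $M$ and $N$ we have $p\leq N/n$. With $x_0=0$, the increments
$x_l-x_{l-1}$ have total $\ell^1$-norm at most $3N$. So there are at most
$\exp(CN\log n/n)$ choices of the sites. The type changes at most $N/M$
times along the list, so there are at most
$2^{N/n}|\mathcal T|^{N/M+1}$ choices of the types. If $n$ and then $M$
were chosen large, the number of lists is at most $e^{\eps N}$. Thus
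$\PP(E_N)\leq e^{-N(r_1-C\eps)}\leq e^{-rN}$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{averaged}]
For every set $O$,
\[
\EE\bigl[P_o^\omega(L_N\in O)^s\bigr]
\leq\PP(\text{some path has }L_N\in O)\,
\sup_\omega P_o^\omega(L_N\in O)^s.
\]
Let $\mu\in\cM_S$ and $r<sH(\mu)+J(\mu)$. By Propositions \ref{pathcost}
and \ref{main}, $\mu$ has a neighborhood for which the right side is at
most $e^{-rN}$ for large $N$. If $\mu\notin\cM_S$, then $\mu$ has a
neighborhood that contains no $L_N$ with $N$ large, because
$|\int(f\circ S-f)\,dL_N|\leq2\|f\|_\infty/N$. We finish by covering the
compact set $F$ with finitely many such neighborhoods.
\end{proof}

\section{Large deviations under the averaged measure}\label{lower}

We now build environments in which the walk can follow a given $\mu$. Fix
a continuous $f:\Omega\times\cR^{\mathbb N}\to\RR^p$ that depends only on
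$z_1,\ldots,z_\ell$ and on the environment in $\Lambda_\ell$. We write
$\mu f:=\int f\,d\mu$. In this section and the next, $C$ depends only on
$f$, $c$ and $D$, and $\eps>0$ is small.

For a path $\gamma$ of length $N$ with steps $z_1,\ldots,z_N$, and for
$t\in\RR^p$, define
\begin{gather*}
w^\omega(\gamma;t):=\prod_{k=0}^{N-1}\omega_{\gamma_k}(z_{k+1})\cdot
\exp\Bigl(-\Bigl|\sum_{k=0}^{N-\ell}
f(T_{\gamma_k}\omega,z_{k+1},\ldots,z_{k+\ell})-t\Bigr|\Bigr),\\
\cZ_N^\omega(x,y;t):=\sum_{\gamma:\,\gamma_0=x,\ \gamma_N=y}
w^\omega(\gamma;t).
\end{gather*}
The following properties are immediate.
\begin{itemize}
\item[(P1)] $\cZ_{N+N'}^\omega(x,y';t+t')\geq
e^{-C}\cZ_N^\omega(x,y;t)\,\cZ_{N'}^\omega(y,y';t')$.
\item[(P2)] $\log w^\omega(\gamma;t)$ is $1$-Lipschitz in $t$, and
$w^\omega(\gamma;0)\geq e^{-CN}$.
\item[(P3)] If $\omega$ and $\omega'$ agree on $\gamma_k+\Lambda_\ell$ for
all but $i$ values of $k<N$, then
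$w^{\omega'}(\gamma;t)\geq e^{-C_0i}\,w^\omega(\gamma;t)$, where $C_0$
depends only on $f$ and $c$.
\end{itemize}

\begin{lemma}\label{typical}
Let $\nu$ be ergodic, and let $\Gamma_N$ be sets of paths of length $N$
from the origin with $\nu((X_0,\ldots,X_N)\in\Gamma_N)\to1$. Then
\[
\nu_\Omega\Bigl(\sum_{\gamma\in\Gamma_N}w^\omega(\gamma;N\nu f)
\geq e^{-N(H(\nu)+\eps)}\Bigr)\to1.
\]
\end{lemma}

\begin{proof}
Let $\iota:=\log[\nu(z_1|\cG)/\omega_0(z_1)]\in L^1(\nu)$. Given $\cG$,
the law of $(X_0,\ldots,X_N)$ has density
$\exp\sum_{k<N}\iota\circ S^k$ relative to $P_o^\omega$. Consider the
event that the path is in $\Gamma_N$, this density is at most
$e^{N(H(\nu)+\eps/3)}$, and the sum of $f$ along the path is within
$\eps N/3$ of $N\nu f$. Its probability tends to one by the ergodic
theorem. Whenever its conditional probability given $\cG$ is at least
$\frac12$, the sum in the lemma is at least
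$\frac12e^{-N(H(\nu)+2\eps/3)}$.
\end{proof}

\subsection{Crossing one box}

\begin{lemma}\label{box}
Let $\nu$ be ergodic with velocity $v$. For infinitely many $N$ there are
$n$, sites $x,y$ and a nonempty open set $B\in\cF_n$ such that
$|x+Nv/2|\leq\eps N$, $|y-Nv/2|\leq\eps N$ and
\[
\cZ_N^\omega(x,y;N\nu f)>e^{-N(H(\nu)+C\eps)}\qquad(\omega\in B).
\]
If $v\neq0$, then moreover $N|v|\geq2n+2$ and
$\PP(B)\geq e^{-N(j(\nu)+2\eps)}$. In the space--time case, $x$ and $y$
have time coordinates $-N/2$ and $N/2$.
\end{lemma}

\begin{proof}
If $v=0$, take $x=0$ and $n=N+\ell$, and use Lemma \ref{typical} with
$\Gamma_N=\{|\gamma_N|\leq\eps N\}$.

Let $v\neq0$ and $N:=2\lceil(n+1)/|v|\rceil$. Let $\Gamma_N$ consist of
the paths with $|\gamma_k-kv|\leq\eps|v|N/2$ for all $k$. By stationarity,
Lemma \ref{typical} applies to the environment seen from $x:=X_{-N/2}$.
Also, $|x+Nv/2|\leq\eps|v|N/2$ with probability tending to one. In that
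case, for large $n$, each path $x+\gamma$ with $\gamma\in\Gamma_N$ spends
at most $3\eps N$ steps outside $\Lambda_{n-\ell}$.

Let $B(x,y)$ be the set of $\omega$ such that
$\cZ_N^{\omega'}(x,y;N\nu f)>e^{-N(H(\nu)+C\eps)}$ for every $\omega'$
that agrees with $\omega$ on $\Lambda_n$. It belongs to $\cF_n$, and it is
open by compactness. There are polynomially many pairs $(x,y)$ as in the
statement. By the previous paragraph and (P3), the union of the $B(x,y)$
over these pairs has $\nu_\Omega$-probability tending to one. In
particular it is nonempty. If $j(\nu)<\infty$, then by Definition
\ref{defJ} its $\PP$-probability is at least
$e^{-2n(h(\nu_\Omega)+\eps)}\geq e^{-N(j(\nu)+\eps)}$ for infinitely many
$n$. We take the most likely $B(x,y)$.
\end{proof}

Since $W$ is the support of the law of $\omega_0$, every nonempty open set
has positive $\PP$-probability.

\subsection{Chains and loops}

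\begin{lemma}\label{chain}
Let $\mu\in\cM_S$. For all large $K$ there are a site $y$ with
$|y-Kv(\mu)|\leq C\eps K$ and a nonempty open set $B$, depending on
finitely many sites, such that
\[
\PP(B)\geq e^{-K(\int j\,dm_\mu+C\eps)},\qquad
\cZ_K^\omega(0,y;K\mu f)\geq e^{-K(H(\mu)+C\eps)}\quad(\omega\in B).
\]
In the static case, these sites can be taken outside any given finite set.
\end{lemma}

\begin{proof}
Sample independently from $m_\mu$. By the law of large numbers and
(\ref{affine}), there is a finite mixture of ergodic measures for which
$v$, $H$ and the integral of $f$ are within $\eps$ of their values for
$\mu$. The same can be arranged for the mean of $j$, if it is finite. So
we may assume that $\mu=\sum_it_i\nu_i$ is such a mixture. Write
$v_i:=v(\nu_i)$, and take $N_i\geq1/\eps$, $n_i$, $x_i$, $y_i$ and $B_i$
from Lemma \ref{box}. We call a translate of these data a \emph{piece of
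type $i$}.

In the space--time case, use $\lfloor t_iK/N_i\rfloor$ pieces of type $i$
for each $i$. Translate them so that the first starts at the origin and
each of the others starts where the previous one ends. Their boxes occupy
disjoint time intervals.

In the static case, let $t_i':=(1-(3d+2)\eps)t_i$. Draw the polygonal line
from the origin in $\RR^d$ with successive edges $t_i'v_i$. Some edges may
be single points. Since $d\geq2$, we can translate the edges by
arbitrarily small vectors so that none contains the origin, no two
nondegenerate edges lie on one line, and no degenerate edge meets another
edge. Let $p_i$ be the starting point of the translated $i$th edge. Use
pieces of type $i$ centered at
\[
\lfloor Kp_i+(l-\tfrac12)N_iv_i\rfloor,\qquad
1\leq l\leq\lfloor t_i'K/N_i\rfloor.
\]
If $v_i\neq0$, their boxes are disjoint because $N_i|v_i|\geq2n_i+2$. If
$v_i=0$, they all use the same box. The number of boxes that meet a box of
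another type is bounded in $K$, and we discard these pieces. Join the
origin to the first piece, and each piece to the next, by shortest paths.
These connections have total length at most $(3d+1)\eps K+O(1)$. So the
whole length is between $(1-C\eps)K$ and $K$.

In both cases we add arbitrary steps to reach length $K$. We let $B$ be
the intersection of the translates of the $B_i$. Distinct boxes are
disjoint, so $B$ is nonempty and its probability is a product. A type with
$v_i=0$ contributes one factor that does not depend on $K$. This gives the
first bound. The second follows from (P1) and (P2), since there are at
most $\eps K$ pieces.
\end{proof}

The next lemma is a process-level form of the traps used in
\cite{CGZ,Varadhan,Zerner}.

\begin{lemma}\label{loop}
In the static case, let $\mu\in\cM_S$ have $v(\mu)=0$. There are $K_0$ and
a nonempty open set $B_0$, depending on finitely many sites, such that
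\[
\cZ_K^\omega(0,0;K\mu f)\geq e^{-K(H(\mu)+C\eps)}
\]
for every $\omega\in B_0$ and every multiple $K$ of $K_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{chain} with one value $K\geq1/\eps$, and return from $y$
to the origin in at most $C\eps K$ steps. This gives a loop of some length
$K_0$. Repeat it, using (P1) and (P2).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{averaged}]
Take $\mu\in O$ with $J(\mu)<\infty$. Let $a$ be optimal in (\ref{J}) and
put $\alpha:=\int a\,dm_\mu$. Splitting $m_\mu$ into $(1-a)m_\mu$ and
$am_\mu$ gives
\begin{equation}\label{split}
\mu=(1-\alpha)\mu_0+\alpha\mu_1,\qquad v(\mu_0)=0,\qquad
\alpha\int j\,dm_{\mu_1}=J(\mu).
\end{equation}
A term with zero weight is omitted here and below. In particular, $\mu_0$
is absent in the space--time case.

Let $\lambda:=\log(1/c)+1$. Continuous local functions generate the
topology of $\cM$. After multiplying by a constant, we can therefore
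choose $f$ so that $|\mu'f-\mu f|\leq2\lambda$ implies $\mu'\in O$. Then,
for large $N$,
\begin{equation}\label{penalty}
\sum_y\cZ_N^\omega(0,y;N\mu f)\leq P_o^\omega(L_N\in O)+e^{-\lambda N}.
\end{equation}
Use Lemma \ref{loop} for $\mu_0$ during the first
$K_0\lfloor(1-\alpha)N/K_0\rfloor$ steps. Use Lemma \ref{chain} for
$\mu_1$ during the remaining steps, with $B$ independent of $B_0$. (If
$\alpha=0$, the remaining steps are arbitrary.) For large $N$ we have
$\PP(B_0\cap B)\geq e^{-N(J(\mu)+C\eps)}$, and on $B_0\cap B$ the left
side of (\ref{penalty}) is at least $e^{-N(H(\mu)+C\eps)}$. Since
$H(\mu)\leq\lambda-1$, letting $\eps\to0$ proves the lower bound.

Together with the local upper bound of Section \ref{upper}, this shows
that $sH(\mu)+J(\mu)$ is the supremum of
$-\liminf_N\frac1N\log\EE[P_o^\omega(L_N\in O)^s]$ over open $O\ni\mu$. A
function of this form is lower semicontinuous.
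\end{proof}

\section{Large deviations under the quenched measure}\label{Qsection}

\begin{proof}[Proof of Theorem \ref{quenched}]
A measure outside $\cM_S$ has a neighborhood that contains no $L_N$ with
$N$ large. Let $\mu\in\cM_S$. Proposition \ref{pathcost} gives
$\cI_q(\mu)\geq H(\mu)$. If $J(\mu)>0$, then Proposition \ref{main} and
the Borel--Cantelli lemma give the last assertion of the theorem, and so
$\cI_q(\mu)=\infty$.

It remains to show that $\cI_q(\mu)\leq H(\mu)$ when $J(\mu)=0$. By (Q)
and Varadhan's lemma, $\PP$-a.s.
\begin{equation}\label{laplace}
-\lim_{N\to\infty}\frac1N\log\sum_y\cZ_N^\omega(0,y;N\mu f)
=\min_{\mu'}\{\cI_q(\mu')+|\mu'f-\mu f|\}=:\cI^f(\mu).
\end{equation}
Lower semicontinuity gives $\cI_q=\sup_f\cI^f$. We first bound $\cI^f$ in
two special cases.

\smallskip\noindent\emph{Case 1: $v(\mu)=0$.}
Almost surely $T_x\omega\in B_0$ for some $x$, with $B_0$ from Lemma
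\ref{loop}. The walk reaches $x$ at a cost that does not depend on $N$.
Hence $\cI^f(\mu)\leq H(\mu)+C\eps$.

\smallskip\noindent\emph{Case 2: $\mu=\nu$ is ergodic, $v(\nu)\neq0$ and
$h(\nu_\Omega)=0$.}
Under $\nu$ the two-sided path visits the origin finitely often. Choose
$M$ so that it makes more than $M$ visits with probability less than
$\eps$. For a path $\gamma$ of length $N$, call a time $k<N$ \emph{light}
if $\gamma$ visits $\gamma_k$ at most $M$ times. Let $\Gamma_N$ be the set
of paths from the origin for which all but at most $\eps N$ times are
light. By the ergodic theorem, Lemma \ref{typical} applies to $\Gamma_N$.
Let $B_N\in\cF_{N+\ell}$ be the event in that lemma. Since
$h(\nu_\Omega)=0$,
\begin{equation}\label{notrare}
\limsup_{N\to\infty}\frac1N\log\PP(B_N)=0.
\end{equation}

We show that $B_N$ is far from the event
\[
A_N:=\Bigl\{\omega':\sum_y\cZ_N^{\omega'}(0,y;N\nu f)
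\leq e^{-N(H(\nu)+\eps+2C_0\eps)}\Bigr\}\in\cF_{N+\ell}.
\]
Fix $\omega\in B_N$, and sample $\gamma\in\Gamma_N$ with probability
proportional to $w^\omega(\gamma;N\nu f)$. Let $\beta_x$ be the expected
number of light times $k$ with $|\gamma_k-x|\leq\ell$. With
$V:=(2\ell+1)^D$, we have $\beta_x\leq VM$ and $\sum_x\beta_x\leq VN$.
Hence $\|\beta\|_2\leq V\sqrt{MN}$. By (P3) and Jensen's inequality, every
$\omega'$ satisfies
\[
\log\sum_y\cZ_N^{\omega'}(0,y;N\nu f)\geq-N(H(\nu)+\eps)
-C_0\Bigl(\eps N+\sum_x\beta_x\mathbf 1\{\omega_x\neq\omega_x'\}\Bigr).
\]
So $\sum_x\beta_x\mathbf 1\{\omega_x\neq\omega_x'\}\geq\eps N$ for all
$\omega'\in A_N$.

Talagrand's inequality \cite[Theorem 4.1.1]{Talagrand} states that, on a
finite product space, $\PP(A)\,\PP(d_T(\cdot,A)\geq t)\leq e^{-t^2/4}$,
where
\[
d_T(\omega,A):=\sup_{\beta\geq0,\ \|\beta\|_2\leq1}\ \inf_{\omega'\in A}\
\sum_x\beta_x\mathbf 1\{\omega_x\neq\omega_x'\}.
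\]
We conclude that $\PP(A_N)\PP(B_N)\leq\exp(-\eps^2N/(4V^2M))$. By
(\ref{notrare}), $\PP(A_N)\to0$ along a subsequence. Then (\ref{laplace})
gives $\cI^f(\nu)\leq H(\nu)+C\eps$.

\smallskip
Since $\eps$ and $f$ are arbitrary, $\cI_q\leq H$ in both cases. Now let
$\mu$ be any measure with $J(\mu)=0$. In (\ref{split}) we may take $a=0$
on the components with zero velocity. Then $\mu_0$ falls under Case 1, and
almost every component of $\mu_1$ falls under Case 2. As $\cI_q$ is convex
and lower semicontinuous, Jensen's inequality and (\ref{affine}) give
\[
\cI_q(\mu)\leq(1-\alpha)H(\mu_0)+\alpha\int H\,dm_{\mu_1}=H(\mu).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Assume (i). We use a counting argument familiar from greedy lattice
animals \cite{CGGK}. Let $A\in\cF_n$ be nonempty and open, and call $x$
\emph{bad} if $T_x\omega\in A$. Within each of the $(2n+1)^D$ residue
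classes modulo $2n+1$, sites are bad independently. A space--time path
never repeats a site. For $1\leq i\leq N$, the number of sequences of $i$
sites that a path from the origin can visit in its first $N$ steps is at
most
\[
2^{Di}\binom{DN+Di}{Di}\leq(4eN/i)^{Di}.
\]
Take $i:=\lceil8e\,\PP(A)^{1/D}N\rceil$. The probability that some such
path visits $i$ bad sites of a given class is at most $2^{-Di}$. By the
Borel--Cantelli lemma, $\PP$-a.s.
\[
\limsup_{N\to\infty}\ \max_{\text{paths}}\ L_N(\omega\in A)
\leq8e\,(2n+1)^D\,\PP(A)^{1/D}.
\]
By Theorem \ref{quenched}, $\cI_q(\mu)<\infty$. So for any
$r<\mu_\Omega(A)$ and all large $N$, some path has $L_N$ in the open set
$\{\mu':\mu'_\Omega(A)>r\}$. This proves (ii) for open $A$. The general
case follows by outer regularity.

Clearly (ii) implies (iii). Assume (iii), and let $\nu$ be ergodic with
$j(\nu)>0$. Take $O$ and $E_N$ from Proposition \ref{main}, applied to
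$\nu$ with some $r>0$. Under $\mu$, $L_N$ converges a.s.\ to the ergodic
component, so
\[
m_\mu(O)\leq\liminf_{N\to\infty}\mu(L_N\in O)
\leq\lim_{N\to\infty}\mu_\Omega(E_N)=0.
\]
Countably many such sets $O$ cover the ergodic measures with $j>0$. Hence
$j=0$ holds $m_\mu$-a.e., which is (i).
\end{proof}

\section{Identifying the conditioned walk as a stationary Markov
process}\label{Doobsection}

\subsection{Proof of Theorem \ref{doob}}

We write $(\cI,I)$ for either $(\cI_q,I_q)$ or $(\cI_a,I_a)$.

\begin{proof}[Proof of (a)]
As $\delta\downarrow0$, the minimum of $\cI$ over
$\{\mu\notin O:|v(\mu)-\xi|\leq\delta\}$ increases to its minimum over
$\{\mu\notin O:v(\mu)=\xi\}$, by compactness and lower semicontinuity. The
latter exceeds $I(\xi)$. The conditioning event has probability at least
$e^{-NI(\xi)-o(N)}$.
\end{proof}

\begin{lemma}\label{bridge}
Let $\mu\in M_a(\xi)\cup M_q(\xi)$ and $n\geq1$. Under $\mu$, given $\cG$
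and $X_n$, the law of $(z_1,\ldots,z_n)$ is the bridge
$P_o^\omega(\,\cdot\,|X_n)$.
\end{lemma}

\begin{proof}
Let $G$ be a continuous function of $\omega$ and
$z_{-\ell+1},\ldots,z_n$. Write $\langle\cdot\rangle$ for the average over
$z_1,\ldots,z_n$ under the bridge, with $\omega$, $X_n$ and the earlier
steps fixed. By ellipticity, $\tilde G:=G-\log\langle e^G\rangle$ is
continuous.

Sum $\tilde G\circ S^k$ over the $k\in[\ell,N-n]$ in one residue class
modulo $n$. Under $P_o^\omega$, the exponential of this sum has
conditional mean one given $X_N$, as we see by integrating out the blocks
from last to first. By H\"older's inequality over the $n$ classes,
\[
E_o^\omega\Bigl[\exp\Bigl(\frac1n\sum_{k=\ell}^{N-n}\tilde G\circ S^k
\Bigr),\ |X_N/N-\xi|\leq\delta\Bigr]
\leq P_o^\omega(|X_N/N-\xi|\leq\delta).
\]
The same then holds under $P_o$. Apply the LDP lower bound near $\mu$ on
the left and the upper bound on the right, and let $\delta\to0$. We get
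$\frac1n\int\tilde G\,d\mu-\cI(\mu)\leq-I(\xi)$, that is,
$\int\tilde G\,d\mu\leq0$. Replacing $G$ by $tG$ and differentiating at
$t=0$ gives $\int G\,d\mu=\int\langle G\rangle\,d\mu$.
\end{proof}

\begin{lemma}\label{kernels}
In the space--time case, let $\mu\in M_q(\xi)$. Then $\mu(z_1=z\,|\,\cG)$
is $\cB_0^+$-measurable, and $\mu(z_0=z\,|\,\omega,(z_i)_{i\geq1})$ is
$\cB_{-1}^-$-measurable.
\end{lemma}

\begin{proof}
Let $\omega^+$ and $\omega^-$ be the restrictions of $\omega$ to times
$\geq0$ and $\leq-1$. Since $(T_{z_1}\omega)^+$ is a function of
$(\omega^+,z_1)$, the kernel $\mu(z_1|\omega^+)$ defines a Markov chain on
such half-environments. The law of $\omega^+$ under $\mu$ is invariant for
it. In the two-sided stationary version of the chain, the earlier states
determine the environment at negative times. This gives $\mu'\in\cM_S$
with the same law of $(\omega^+,z_1)$ as $\mu$, and with
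$\mu'(z_1|\cG)=\mu(z_1|\omega^+)$.

For $A\in\cF_n$, let $A'$ be the union of the events $\{T_x\omega\in A\}$
over the $x\in\Lambda_n$ with time coordinate $n$. Then
$A'\in\cB_0^+\cap\cF_{2n}$ and $\PP(A')\leq(2n+1)^d\,\PP(A)$. By
stationarity, $\mu'_\Omega(A)\leq\mu'_\Omega(A')=\mu_\Omega(A')$. So
Theorem \ref{gap} gives $J(\mu')=0$. By the minimality of $\mu$ we have
$H(\mu)\leq H(\mu')$. In terms of conditional Shannon entropies under
$\mu$, this says that
$\mathrm{Ent}(z_1|\cG)\geq\mathrm{Ent}(z_1|\omega^+)$. The first claim
follows.

For any measure in $\cM_S$, the chain rule shows that
$\mathrm{Ent}(z_1|\cG)$ and $\mathrm{Ent}(z_0|\omega,(z_i)_{i\geq1})$ are
the limits of
\[
\frac1n\mathrm{Ent}(z_1,\ldots,z_n\,|\,\omega)\qquad\text{and}\qquad
\frac1n\mathrm{Ent}(z_1,\ldots,z_n\,|\,T_{X_n}\omega).
\]
Conditioning also on $X_n$ changes each of these by $O(\log n/n)$ and
makes them equal. Hence
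\[
H(\mu)=-\int\log\omega_{-z_0}(z_0)\,d\mu
-\mathrm{Ent}(z_0\,|\,\omega,(z_i)_{i\geq1}).
\]
The integrand and $(T_{-z_0}\omega)^-$ are functions of $(\omega^-,z_0)$.
So the argument above applies with time reversed, using the kernel
$\mu(z_0|\omega^-)$ and sites with time coordinate $-n-1$. This proves the
second claim.
\end{proof}

\begin{proof}[Proof of (b)]
By Lemma \ref{bridge}, given $\cG$, the density of the first $n$ steps
relative to $P_o^\omega$ depends on these steps only through $X_n$. The
same holds for almost every component of $\mu$, since the component is
$\cG$-measurable. It remains to show that the conditional law of $z_1$
given $\cG$ depends only on $\omega$. For $\mu\in M_q(\xi)$ in the
space--time case, this is Lemma \ref{kernels}.

In general, for ergodic $\nu$, let $\nu'$ be the stationary Markov process
with marginal $\nu_\Omega$ and kernel $\nu(z_1|\omega)$. A subset of
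$\Omega$ that is invariant for this kernel is $S$-invariant modulo $\nu$,
so $\nu'$ is ergodic. It has the same $v$ and $j$ as $\nu$. Moreover
$H(\nu')\leq H(\nu)$, with equality only if
$\nu(z_1|\cG)=\nu(z_1|\omega)$. The measure $\mu':=\int\nu'\,m_\mu(d\nu)$
has velocity $\xi$, and $J(\mu')=J(\mu)$ by Lemma \ref{dual}. Minimality
and (\ref{affine}) force $H(\nu')=H(\nu)$ for $m_\mu$-a.e.\ $\nu$.
\end{proof}

\begin{proof}[Proof of (c)]
Necessity follows from (b) and (\ref{level1}). Conversely, let $\nu$ be an
ergodic Doob process with velocity $\xi$ and $h(\nu_\Omega)=0$. We must
show that $H(\nu)\leq I_q(\xi)$. Write $p_n(\omega,x):=P_o^\omega(X_n=x)$.
Let $\delta>0$ be small, and let $C$ depend only on $\xi$, $c$ and $D$.

By the ergodic theorem, as in Lemma \ref{typical},
$\frac1n\log u(\omega,n,X_n)\to H(\nu)$ holds $\nu$-a.s. Also,
$p_n(\omega,x)u(\omega,n,x)=\nu(X_n=x|\cG)\leq1$. Therefore the event
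\[
A_n:=\bigl\{0<p_n(\omega,x)\leq e^{-n(H(\nu)-\delta)}
\text{ for some }x\text{ with }|x-n\xi|\leq\delta n\bigr\}\in\cF_n
\]
satisfies $\nu_\Omega(A_n)\to1$.

Since $\xi\in\mathrm{int}(\mathcal V)$, for large $k$ all the possible
positions at time $k$ within $\delta k$ of $k\xi$ can be joined to one
common site in $\lceil C\delta k\rceil$ further steps. By the quenched
LDP, ellipticity and bounded convergence, there are therefore $M$ and
$y\neq0$ with $|y-M\xi|\leq\delta M$ and
$\EE[\log p_M(\omega,y)]\geq-M(I_q(\xi)+C\delta)$. For the same reason,
every $x$ in the definition of $A_n$ satisfies
\[
\log p_n(\omega,x)\geq\sum_{0\leq i<(1-C_1\delta)n/M}
\log p_M(T_{iy}\omega,y)-C\delta n
\]
for large $n$, where $C_1$ depends only on $\xi$ and $D$. The summands are
bounded and finitely dependent. By Hoeffding's inequality, the right side
is at least $-n(I_q(\xi)+C\delta)$ outside an event of exponentially small
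$\PP$-probability. If $H(\nu)>I_q(\xi)$, then $\PP(A_n)$ decays
exponentially for small $\delta$. This contradicts $h(\nu_\Omega)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{singular}}

Let $g:=d\mu_\Omega/d\PP$. Write the forward kernel of $\mu$ as
$\omega_0(z)k(\omega,z)$ and the backward kernel as $p^*(\omega,z)$. By
Lemma \ref{kernels}, $k$ is $\cB_0^+$-measurable and $p^*$ is
$\cB_{-1}^-$-measurable. Stationarity gives, $\PP$-a.s.,
\begin{equation}\label{flow}
g(\omega)\,\omega_0(z)\,k(\omega,z)=g(T_z\omega)\,p^*(T_z\omega,z).
\end{equation}
Lemma \ref{bridge} with $n=2$ shows that, $\mu$-a.s.,
\begin{equation}\label{commute}
k(\omega,z)\,k(T_z\omega,z')\quad\text{depends on $(z,z')$ only through
$z+z'$.}
\end{equation}

\smallskip\noindent\emph{Step 1: $g$ and $k$ are positive.}
Let $R(\omega):=\{z:k(\omega,z)>0\}$. By (\ref{commute}),
$R(T_z\omega)\subset R(\omega)$ for $z\in R(\omega)$. By stationarity, $R$
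is constant along the chain. Together with (\ref{flow}), this shows that
each set $\{g>0,\ R=R_0\}$ is mapped into itself, up to null sets, by
$T_z$ for $z\in R_0$. Each $T_z$ is ergodic for $\PP$. Hence $g>0$ a.s.\
and $R$ is deterministic. Since $\xi\in\mathrm{int}(\mathcal V)$, we have
$R=\cR$.

\smallskip\noindent\emph{Step 2: $g$ factorizes.}
By (\ref{flow}) and (\ref{commute}), for $z\neq z'$,
\begin{equation}\label{ratio}
\frac{g(T_z\omega)}{g(T_{z'}\omega)}
=\frac{k(\omega,z)}{k(\omega,z')}\cdot
\frac{\omega_0(z)\,p^*(T_{z'}\omega,z')}{\omega_0(z')\,p^*(T_z\omega,z)},
\qquad
\frac{k(\omega,z)}{k(\omega,z')}
=\frac{k(T_{z'}\omega,z)}{k(T_z\omega,z')}.
\end{equation}
In the first equation, the first factor is thus $\cB_1^+$-measurable and
the second is $\cB_0^-$-measurable. For the spatial vector $y:=z-z'$, it
follows that $\log g\circ T_y-\log g$ is a function of $\omega^+$ plus a
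function of $\omega^-$. Let $\tilde\omega$ be an independent copy of
$\omega$. Then
\[
\log g(\omega^-,\omega^+)+\log g(\tilde\omega^-,\tilde\omega^+)
-\log g(\omega^-,\tilde\omega^+)-\log g(\tilde\omega^-,\omega^+)
\]
is invariant under $T_y\times T_y$, and so it is a.s.\ constant.
Exchanging $\omega^+$ and $\tilde\omega^+$ changes its sign, so the
constant is zero. By Fubini's theorem,
$g=g^+(\omega^+)\,g^-(\omega^-)$ with $g^\pm>0$. By independence we can
normalize so that $\EE[g^+]=\EE[g^-]=1$.

\smallskip\noindent\emph{Step 3: the kernel.}
Insert this product in (\ref{ratio}). The quantity
$g^+(T_z\omega)k(\omega,z')/[g^+(T_{z'}\omega)k(\omega,z)]$ is then both
$\cB_1^+$- and $\cB_0^-$-measurable, so it is constant. Therefore
\[
k(\omega,z)=c_z\,r(\omega)\,\frac{g^+(T_z\omega)}{g^+(\omega)}
\]
for some constants $c_z>0$ and some function $r>0$. By (\ref{commute}),
$r\circ T_z=r\circ T_{z'}$. So $r$ is constant, and we may take $r=1$. By
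(\ref{commute}) again, $c_zc_{z'}$ depends only on $z+z'$. Hence
$c_z=c_*e^{\langle\theta,z\rangle}$ for some $c_*>0$ and
$\theta\in\RR^d$. The kernel sums to one, so
\[
g^+(\omega)=c_*\sum_{z\in\cR}\omega_0(z)\,e^{\langle\theta,z\rangle}
g^+(T_z\omega).
\]
Taking expectations gives $c_*=1/\phi(\theta)$. Iterating gives
\[
E_o^\omega[e^{\langle\theta,X_n\rangle}]/\phi(\theta)^n
=\EE[g^+\,|\,\cB_{n-1}^-]\to g^+>0.
\]

For $f$ as in (\ref{muxi}),
\[
\int f\,d\mu=E_o\bigl[g^-(\omega)\,
e^{\langle\theta,X_n\rangle-n\log\phi(\theta)}\,g^+(T_{X_n}\omega)\,f\bigr].
\]
The factors $g^\pm$ integrate to one, so (\ref{muxi}) holds for $\mu$.
Thus $\xi=\nabla\log\phi(\theta)$ and $\mu=\mu_\xi^\infty$. Finally,
$\log k(\omega,z_1)$ is $\mu$-integrable and differs from
$\langle\theta,z_1\rangle-\log\phi(\theta)$ by
$\log g^+\circ S-\log g^+$. This integrable coboundary has mean zero, by
the ergodic theorem. Hence
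\[
I_q(\xi)=H(\mu)=\langle\theta,\xi\rangle-\log\phi(\theta)=I_a(\xi),
\]
where the last equality is Cram\'er's theorem.\qed

\begin{thebibliography}{99}

\bibitem{Birkner} M. Birkner (2008). Conditional large deviations for a
sequence of words. \emph{Stochastic Process. Appl.} \textbf{118} 703--729.

\bibitem{Comets} F. Comets (1989). Large deviation estimates for a
conditional probability distribution. Applications to random interaction
Gibbs measures. \emph{Probab. Theory Related Fields} \textbf{80} 407--432.

\bibitem{CGZ} F. Comets, N. Gantert and O. Zeitouni (2000). Quenched,
annealed and functional large deviations for one-dimensional random walk
in random environment. \emph{Probab. Theory Related Fields} \textbf{118}
65--114.

\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten (1993).
Greedy lattice animals I: Upper bounds. \emph{Ann. Appl. Probab.}
\textbf{3} 1151--1169.

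\bibitem{RS11} F. Rassoul-Agha and T. Sepp\"al\"ainen (2011).
Process-level quenched large deviations for random walk in random
environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{47}
214--242.

\bibitem{RSY13} F. Rassoul-Agha, T. Sepp\"al\"ainen and A. Yilmaz (2013).
Quenched free energy and large deviations for random walks in random
potentials. \emph{Comm. Pure Appl. Math.} \textbf{66} 202--244.

\bibitem{RSY17} F. Rassoul-Agha, T. Sepp\"al\"ainen and A. Yilmaz (2017).
Averaged vs.\ quenched large deviations and entropy for random walk in a
dynamic random environment. \emph{Electron. J. Probab.} \textbf{22}.
arXiv:1607.07000.

\bibitem{Talagrand} M. Talagrand (1995). Concentration of measure and
isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst.
Hautes \'Etudes Sci.} \textbf{81} 73--205.

\bibitem{Varadhan} S. R. S. Varadhan (2003). Large deviations for random
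walks in a random environment. \emph{Comm. Pure Appl. Math.} \textbf{56}
1222--1245.

\bibitem{Y09} A. Yilmaz (2009). Large deviations for random walk in a
space--time product environment. \emph{Ann. Probab.} \textbf{37} 189--205.

\bibitem{Y11} A. Yilmaz (2011). Equality of averaged and quenched large
deviations for random walks in random environments in dimensions four and
higher. \emph{Probab. Theory Related Fields} \textbf{149} 463--491.

\bibitem{YZ} A. Yilmaz and O. Zeitouni (2010). Differing averaged and
quenched large deviations for random walks in random environments in
dimensions two and three. \emph{Comm. Math. Phys.} \textbf{300} 243--271.

\bibitem{Zerner} M. P. W. Zerner (1998). Lyapounov exponents and quenched
large deviations for multidimensional random walk in random environment.
\emph{Ann. Probab.} \textbf{26} 1446--1476.

\end{thebibliography}

\end{document}
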